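# The colours of the Kohmoto butterfly are ranks, slopes and Chern numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band and Beckus colour each gap of the $q$-periodic Kohmoto Hamiltonian by the solution $c\in[-q/2,q/2)$ of its Diophantine equation. We prove that ordering the gaps by their maximal Lyapunov exponent lists these indices as $-1,1,-2,2,\dots$, without ties. This holds for every rational or irrational frequency and every positive coupling. We find the exact part of each periodic gap on which the index is the frequency derivative of the integrated density of states. On that part it is also the Chern number of an explicit pump. We further obtain gap estimates at all couplings, and solve the dry ten Martini problem for Sturmian Jacobi matrices.

## 1. Introduction

For $\lambda>0$ and $\alpha\in(0,1)$ let

$$(H_{\alpha,\theta}\psi)(n)=\psi(n+1)+\psi(n-1)+\lambda\,\omega_{\alpha,\theta}(n)\psi(n),\qquad \omega_{\alpha,\theta}(n)=\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1).$$

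The spectrum $\Sigma_\alpha$, the integrated density of states (IDS) $N_\alpha$ and the phase-averaged Lyapunov exponent $L_\alpha$ do not depend on $\theta$. Negative coupling reduces to this case by $E\mapsto-E$, which changes the sign of every label.

Call an integer $c\ne0$ *admissible* if $\alpha$ is irrational, or if $\alpha=p/q$ in lowest terms and $-q/2\le c<q/2$. Write $\{\cdot\}$ for the fractional part. The *gap* $G_c(\alpha)$ is the interior of $N_\alpha^{-1}(\{c\alpha\})$, and its *height* is

$$h_c(\alpha)=\max\{L_\alpha(E):N_\alpha(E)=\{c\alpha\}\}.$$

The gap is open, meaning nonempty, exactly when $h_c>0$.

### Previous results

- Band and Beckus [1] assign the index $c$ to $G_c(p/q)$. They prove that it is conserved along paths in a spectral tree and equals the label of the limiting gap. The second representative $c-q\operatorname{sgn}c$ is also conserved, along other paths. They note that Chern numbers are unavailable for the periodic operators. They also observe that gaps shrink as $|c|$ grows and that negative indices dominate, and they leave the explanation open.
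- Band, Beckus and Loewy [2] prove that all gaps are open for irrational $\alpha$ and $\lambda\neq0$. Earlier cases are due to Raymond ($\lambda>4$) and to Damanik, Gorodetski and Yessen [3] (golden mean). Sofer [4] extends the tree method to decorated graphs.
- For the golden mean, $\lim_{\lambda\to0}|G_c|/\lambda=O(1/|c|)$ [5].
- Beckus, Bellissard and Thomas [6] show that each one-sided limit of $\Sigma_\alpha$ at $p/q$ has one extra point in each bounded gap.
- Kellendonk and Prodan [7] obtain winding numbers at irrational frequencies by interpolating phason flips. Chern numbers for small Fibonacci approximants of a related model are computed numerically in [8].

### New results

Order the nonzero integers by $-1\prec1\prec-2\prec2\prec\cdots$. The admissible labels for $p/q$ are the first $q-1$ of them. Put $\ell_0=\operatorname{arsinh}(\lambda/2)$.

**Theorem A (the index is a rank).** For every $\alpha\in(0,1)$ and $\lambda>0$, the heights of the admissible labels satisfy

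$$h_{-1}>h_1>h_{-2}>h_2>\cdots>0 .$$

For $\alpha=p/q$ they all exceed $\ell_0/q$.

So the index of [1], including the sign at $c=-q/2$, can be read off from one periodic operator by sorting the absolute critical values of its discriminant.

Theorem A proves the observation of [1] for heights. For widths, both halves of that observation can fail. Take $\alpha=1/5$ and $\lambda\to\infty$. The four lower bands converge to the eigenvalues $\pm(\sqrt5\pm1)/2$ of the four-site path. Hence $|G_1|,|G_{-2}|\to1$, while $|G_2|\to\sqrt5-1>1$.

For $r=p/q$, define the *core* of a gap by

$$K_c(r)=\{E\in G_c(r):qL_r(E)>\ell_0\}.$$

It is a nonempty interval, by Theorem A and the concavity of $L_r$ on gaps.

When $\theta$ increases from $j/q$ to $(j+1)/q$, the sequence $\omega_{r,\theta}$ changes by one flip $01\to10$ per period. For $t\in[0,1]$, let $\mathcal H((j+t)/q)$ be $H_{r,j/q}$ with the $2\times2$ block on each flipping pair replaced by

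$$\begin{pmatrix}\lambda t&\eta_t\\ \eta_t&\lambda(1-t)\end{pmatrix},\qquad \eta_t=\sqrt{1+\lambda^2t(1-t)}.$$

This is a loop of periodic Jacobi matrices through all the operators $H_{r,j/q}$.

**Theorem B (the index is a slope and a Chern number).** Let $r=p/q$, let $c$ be admissible, and let $E\in G_c(r)$.

1. Suppose $qL_r(E)\ne\ell_0$. There are integers $c_\pm$ such that all $(\alpha,E')$ near $(r,E)$ satisfy $E'\notin\Sigma_\alpha$ and
$$N_\alpha(E')=N_r(E)+c_\pm(\alpha-r)\qquad\text{when }\pm(\alpha-r)\ge0 .$$
If $E\in K_c(r)$, then $c_-=c_+=c$. Otherwise $\{c_-,c_+\}=\{c,\;c-q\operatorname{sgn}c\}$.
2. The energy $E$ avoids the spectrum of $\mathcal H(\theta)$ for all $\theta$ if and only if $E\in K_c(r)$. In that case the spectral projection below $E$ has Chern number $c$ over the torus of quasimomentum and $\theta$.

Thus Středa's formula $\partial_\alpha N=c$ holds on the core and fails in the gap outside its closure. The extra points of [6] must be endpoints of the core.

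**Theorem C (sizes).** For all $\alpha$, all $\lambda>0$ and all admissible $c$,

$$h_c\le \frac{8\log(1+\lambda/2)}{|c|},\qquad |G_c|\le4\sinh h_c .$$

If $\alpha$ is irrational with convergents $p_k/q_k$, then

$$h_c\ge\frac{\operatorname{arcosh}(1+\lambda/2)}{2q_{k+2}}\qquad\text{whenever } q_k\min(1,\sqrt\lambda/\pi)>|c|. \tag{1}$$

If $\alpha$ is irrational with bounded partial quotients, then $h_c\asymp\log(1+\lambda)/|c|$, with constants depending only on $\alpha$. In that case also $|G_c|\ge C^{-1}|c|^{-C}$ for some $C=C(\alpha,\lambda)$.

For the last result, fix two finite blocks of Jacobi coefficients $(a,b)\in(0,\infty)\times\mathbb R$, of lengths $n_0,n_1\ge1$. Concatenate them according to $\omega_{\alpha,0}$, with $\alpha$ irrational, to obtain

$$(J\psi)(n)=a_n\psi(n+1)+a_{n-1}\psi(n-1)+b_n\psi(n).$$

Put $\bar n=(1-\alpha)n_0+\alpha n_1$.

**Theorem D (Sturmian Jacobi matrices).** Let $y\in(0,1)\cap\bar n^{-1}(\mathbb Z+\alpha\mathbb Z)$. Either the IDS of $J$ equals $y$ on an open gap, or it equals $y$ at a single energy, at which the transfer matrices of the two blocks commute. If the blocks are single sites with different coefficients, all these gaps are open.

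This contains the theorem of [2] and adds the off-diagonal and mixed models.

The proofs do not use spectral trees. Besides the trace map, they use two classical ideas: the duality of Christoffel words [9], and the Fenchel–Nielsen twist on representations of a one-holed torus (see [10]). Interpolating a flip is an idea from [7]. Our interpolation also changes the hopping, which makes it exactly solvable.

## 2. Preliminaries

### 2.1 Spectral facts

We use the following standard facts; see [11].

- $N_\alpha(E)$ is jointly continuous and $L_\alpha(E)$ is jointly upper semicontinuous. Both hold because frequencies of finite words depend continuously on $\alpha$.
- $\Sigma_\alpha$ is the set of points of increase of $N_\alpha$.
- $L_\alpha$ vanishes exactly on $\Sigma_\alpha$ [12]. By the Thouless formula it is concave on gaps.
- If $\alpha$ is irrational, then $\Sigma_r\to\Sigma_\alpha$ in the Hausdorff metric as $r\to\alpha$ [13]. Hence $L_r(E)\to L_\alpha(E)$ for $E\notin\Sigma_\alpha$.

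### 2.2 The universal cover

Let $\mathcal G$ be the universal cover of $SL_2(\mathbb R)$. It acts on $\mathbb R$, where $\xi$ represents the ray through $(\cos\pi\xi,\sin\pi\xi)$. Its elements are increasing and commute with $\zeta:\xi\mapsto\xi+1$, which covers $-I$. Inequalities between elements are pointwise. Traces and entries refer to the underlying matrices.

Write $\tau(X)=\lim X^n(0)/n$, and let $\ell(X)$ be the logarithm of the spectral radius. We use the one-parameter subgroups

$$R_\phi(\xi)=\xi+\phi,\qquad g_s=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix},\qquad P_s=\begin{pmatrix}1&-s\\0&1\end{pmatrix}.$$

The map $g_s$ fixes $\frac12\mathbb Z$. For $s>0$ it contracts $(-\frac12,\frac12)$ towards $0$, and $P_s\ge\mathrm{id}$.

*Reflection* means conjugation by $\xi\mapsto-\xi$. It preserves traces, fixes $g_s$, and inverts $\zeta$, $R_\phi$ and $P_s$.

Let $d_-(X)$ and $d_+(X)$ be the minimum and maximum of $X(\xi)-\xi$. Then $d_-\le\tau\le d_+<d_-+1$. Define continuous functions

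$$e_c(X)=d_-(X)-c\quad(c>0),\qquad e_c(X)=d_+(X)-|c|\quad(c<0).$$

Their signs are invariant under conjugation in $\mathcal G$.

**Lemma 1.**
(a) If $\tau(X)>|c|$, then $e_c(X)>0$. If $e_c(X)\ge0$, then $\tau(X)\ge|c|$.

(b) Let $X$ be noncentral. Then $e_c(X)=0$ if and only if $X$ (for $c>0$) or its reflection (for $c<0$) is conjugate to $\zeta^cP_\lambda$. In that case $e_{c'}(X)>0$ for all $c'\prec c$.

*Proof.* For an integer $k$, the inequality $X(\xi)\le\xi+k$ at one point implies $\tau(X)\le k$, and likewise for $\ge$. This gives (a).

The equality $e_c(X)=0$ says that $\zeta^{-|c|}X$ has a fixed point and is $\ge\mathrm{id}$ (for $c>0$) or $\le\mathrm{id}$ (for $c<0$). Such noncentral elements are exactly the conjugates of $P_\lambda$, respectively $P_{-\lambda}$. For $c>0$ we then have $d_+>d_-=c$. For $c<0$ we have $d_->|c|-1$. This gives the last claim. ∎

### 2.3 Words and pairs

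We use standard facts on words [14]. The *slope* of a word $w$ is $|w|_1/|w|$, where $|w|_1$ counts its ones. *Standard pairs* are obtained from $(0,1)$ by the moves

$$(u,v)\to(u,uv),\qquad (u,v)\to(vu,v).$$

Each $r=p/q\in(0,1)$ is the slope of $uv$ for exactly one standard pair. For that pair:

- $\omega_{r,0}$ is a shift of $(uv)^\infty$;
- $|uv|=q$ and $p|u|-q|u|_1=1$;
- $uv=w01$ and $vu=w10$ for some word $w$;
- the pair and its descendants give all rationals strictly between the slopes of $u$ and $v$.

For a *pair* $(A,B)\in\mathcal G^2$ put $M_0=A$, $M_1=B$ and $M_{ww'}=M_{w'}M_w$. Define

$$D=AB^{-1},\qquad \kappa=\operatorname{tr}[A,B]-2 .$$

At the rational $r$ we write $U=M_u$, $V=M_v$ and $W=VU$. The map $(A,B)\mapsto(U,V)$ is a homeomorphism of $\mathcal G^2$ that preserves $\kappa$. Fricke's identity reads

$$\kappa=x^2+y^2+z^2-xyz-4, \tag{2}$$

where $x=\operatorname{tr}U$, $y=\operatorname{tr}V$, and the two roots $z$ are $\operatorname{tr}(VU)$ and $\operatorname{tr}(UV^{-1})$.

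**Lemma 2 (dual word).** Put $\beta=|u|/q$ and $\epsilon_i=\lfloor i\beta\rfloor-\lfloor(i-1)\beta\rfloor$. Then $D=Z_1\cdots Z_q$, where $Z_i=U$ if $\epsilon_i=0$ and $Z_i=V^{-1}$ if $\epsilon_i=1$. If $U\ge\mathrm{id}\ge V$, then

$$\tau(D)\ge\min(|u|,|v|)\,\tau(UV^{-1}). \tag{3}$$

*Proof.* Put $(X,Y)=(U,V^{-1})$. Undoing a move replaces $(X,Y)$ by $(X,XY)$ or by $(XY,Y)$. These are the moves of the Christoffel tree [14]. Undoing all moves gives $(A,B^{-1})$, so $AB^{-1}$ is a lower Christoffel word in $X,Y$.

Its letter counts are coprime, and the total exponent of $AB^{-1}$ is zero. So it contains $|v|$ letters $X$ and $|u|$ letters $Y$. This is the stated word.

The word begins with $X$, ends with $Y$, and its rarer letter never occurs twice in a row. It therefore contains $(XY)^{\min(|u|,|v|)}$ as a subsequence. Deleting factors $\ge\mathrm{id}$ decreases a product, which proves (3). ∎

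The element $T_b(E)=P_{E-b}R_{1/2}$ covers $\begin{pmatrix}b-E&-1\\1&0\end{pmatrix}$, the transfer matrix for $(-1)^n\psi(n)$. For a Jacobi site $(a,b)$ we use $g_{-\log a}T_b(E)$. By oscillation theory, the product over a period of length $q$ has $\tau=qN(E)$ and $\ell=qL(E)$.

For a label $c$ at frequency $\alpha$, put $m=-\lfloor c\alpha\rfloor$ and

$$S_c(E)=\big(\zeta^{-m}T_0(E),\ \zeta^{-m-c}T_\lambda(E)\big).$$

This pair has $D=\zeta^cP_\lambda$ and $\kappa=\lambda^2$. At $r=p/q$ it satisfies

$$\tau(W)=q\,(N_r(E)-m-cr),\qquad \ell(W)=qL_r(E). \tag{4}$$

Let $\hat S_c(E)$ be $S_c(E)$ if $c>0$, and its reflection if $c<0$. It has $e_c(D)=0$ and $\tau(D)=|c|$.

## 3. The comparison lemma

Fix $r=p/q$. Consider a pair with $\kappa=\lambda^2$, $\tau(W)=0$ and $\ell=\ell(W)>0$. Conjugate it so that $W=g_\ell$. Since $\operatorname{tr}[U,g_\ell]=2-4U_{12}U_{21}\sinh^2\ell$, we get

$$U_{12}U_{21}=-\sigma^2,\qquad U_{11}U_{22}=1-\sigma^2,\qquad \sigma=\frac{\sinh\ell_0}{\sinh\ell}. \tag{5}$$

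Call such a pair *centred at $r$* if $\ell>\ell_0$ and $|U(0)|<\frac12$. The second condition says that $U$ maps an attracting fixed point of $W$ into the basin of that same point.

When $\ell>\ell_0$, (5) gives $U_{11}\neq0$, so $U(0)\notin\frac12+\mathbb Z$. Also, $\tau(W)$ is a continuous integer while $W$ is hyperbolic. This proves:

> **(P)** A centred pair stays centred under any continuous deformation that keeps $\kappa=\lambda^2$ and $\ell(W)>\ell_0$.

For $\ell\ge\ell_0$ and $t\in\mathbb R$, define the *model pair* $\Pi(\ell,t)$ by

$$U=R_\phi g_t,\qquad V^{-1}=R_\phi g_{t-\ell},\qquad \sin\pi\phi=\sigma,\quad 0<\phi\le\tfrac12 .$$

It has $W=g_\ell$ and $\kappa=\lambda^2$, and it is centred when $\ell>\ell_0$. By Lemma 2,

$$D(\ell,t)=\prod_{i=1}^qR_\phi\,g_{t-\epsilon_i\ell}. \tag{6}$$

This map sends $[0,\infty)$ into itself, so $\tau(D)\ge0$.

Conversely, a centred pair has $U_{11},U_{22}>0$. By (5), a diagonal conjugation turns it into a model pair or the reflection of one. If $\tau(D)>0$, the reflected case is excluded.

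**Lemma 3 (comparison).** Let $c$ be admissible for $r$. Suppose some pair is centred at $r$ and has $e_c(D)\ge0$. Then there is $E\in K_c(r)$ such that $qL_r(E)=\ell(W)$ and $S_c(E)$ is centred at $r$. In particular,

$$q\,h_c(r)\ge\ell(W).$$

*Proof.* Lemma 1(a) gives $\tau(D)>0$, so we may assume the pair is $\Pi(\ell,t_0)$. Keep $\ell$ fixed and increase $t$.

Choose $\eta\in(\phi,\frac12)$. For large $t$, every factor in (6) maps $[0,\eta]$ into itself. Then $\tau(D)=0$, so $e_c(D)<0$. Hence $e_c(D(\ell,t))=0$ for some $t$.

This $D$ is noncentral because $\kappa\ne0$. By Lemma 1(b), after a conjugation, and a reflection if $c<0$, we have $D=\zeta^cP_\lambda$. Then

$$\lambda^2=\operatorname{tr}[D,B]-2=\lambda^2B_{21}^2,$$

so $B_{21}=\pm1$. Conjugating by a suitable $P_s$ fixes $D$ and makes $B_{22}=0$. Therefore

$$B=\zeta^{-m-c}T_\lambda(E),\qquad A=DB=\zeta^{-m}T_0(E)$$

for some $E\in\mathbb R$ and $m\in\mathbb Z$.

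The pair is still centred, with the same $\ell$. Formula (4) gives $N_r(E)=m+cr$ and $qL_r(E)=\ell$. Since $cr\notin\mathbb Z$, it follows that $N_r(E)=\{cr\}$. So $E\in K_c(r)$ and the pair is $S_c(E)$. ∎

## 4. Heights at rational frequencies

### Proof of Theorem A for $r=p/q$

At $\ell=\ell_0$ we have $\phi=\frac12$. Each factor in (6) then acts on $\frac12\mathbb Z$ as translation by $\frac12$, so $\tau(D(\ell_0,0))=q/2$.

If $|c|<q/2$, Lemma 1(a) gives $e_c(D)>0$. If $c=-q/2$, then $\zeta^{-q/2}D$ is noncentral and fixes $\frac12\mathbb Z$. It equals $g_s$ for some $s\ne0$, so $d_+(D)>q/2$, and again $e_c(D)>0$.

By continuity, $e_c(D(\ell,0))>0$ for some $\ell>\ell_0$. Lemma 3 gives $qh_c>\ell_0$, and a point of $K_c(r)$ at which $S_c$ is centred. Since the core is an interval, (P) yields

$$\hat S_c(E)\text{ is conjugate to a centred model pair for every }E\in K_c(r). \tag{7}$$

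Apply (7) at the energy where $L_r=h_c$. We get a model pair $\Pi(qh_c,t)$ with $e_c(D)=0$. If $c'\prec c$, then $e_{c'}(D)>0$ by Lemma 1(b). This inequality persists for some $\ell>qh_c$. Lemma 3 now gives $qh_{c'}\ge\ell>qh_c$. ∎

### The upper bound on $h_c(p/q)$

Take the same model pair, with $\ell=qh_c$ and $\tau(D)=|c|$. Put

$$s_i=\{i\beta\}-\frac{q-1}{2q},\qquad \delta=t-\beta\ell .$$

Then $t-\epsilon_i\ell=\delta+\ell(s_i-s_{i-1})$. So $D$ is conjugate to

$$\prod_{i=0}^{q-1}Q_i\,g_\delta,\qquad Q_i=g_{\ell s_i}R_\phi\,g_{-\ell s_i}.$$

The map $g_s$ is $e^{2|s|}$-Lipschitz, and $\phi\le\sigma/2$. Hence

$$0\le Q_i(\xi)-\xi\le f(|s_i|),\qquad f(s)=\min\big(1,\tfrac\sigma2e^{2\ell s}\big).$$

We have $g_\delta\le\mathrm{id}$ on one of the sets $[0,\frac12]+\mathbb Z$ and $[\frac12,1]+\mathbb Z$. Let $\Phi$ be a primitive of the indicator function of that set. Since $g_\delta$ fixes $\frac12\mathbb Z$,

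$$\Phi\circ g_\delta\le\Phi,\qquad \Phi\circ Q_i\le\Phi+f(|s_i|),\qquad \Phi(\xi)=\xi/2+O(1).$$

Iterating the product gives $|c|/2\le\sum_if(|s_i|)$.

The $s_i$ are the midpoints of the $q$ equal subintervals of $[-\frac12,\frac12]$. On at least half of the subinterval around $s_i$ we have $f(|s|)\ge f(|s_i|)$. Using $\min(1,x)\le2x/(1+x)$, we obtain

$$\frac{|c|}2\le4q\int_0^{1/2}f(s)\,ds\le\frac{4q}{\ell}\log\frac{2+\sigma e^\ell}{2+\sigma}\le\frac{4q}\ell\log(1+\sigma\sinh\ell).$$

Since $\sigma\sinh\ell=\lambda/2$, this is $h_c\le8\log(1+\lambda/2)/|c|$. ∎

## 5. Proof of Theorem B

### Part 1

Conjugate $S_c(E)$ so that $W=g_\ell$. By (5), $U_{11}U_{22}\ne0$. So $U(0)$ and $U^{-1}(0)$ have unique nearest integers, which we call $k$ and $k'$. Choose $\eta<\frac12$ larger than both $|U(0)-k|$ and $|U^{-1}(0)-k'|$.

For large $j$, the three maps

$$W,\qquad \zeta^{-k}UW^j,\qquad \zeta^{-k'}U^{-1}W^{j+1}$$

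send $[-\eta,\eta]$ into its interior. Fix such a $j$. The inclusions persist for $E'$ near $E$, and every product of these maps then has $\tau=0$.

The standard pair $((uv)^ju,\,uv)$ gives the elements $(UW^j,W)$. Its slopes bound a left neighbourhood of $r$. The word of a rational $r'=p'/q'$ in that neighbourhood contains $pq'-qp'$ copies of the first block. By (4),

$$q'\big(N_{r'}(E')-m-cr'\big)=k(pq'-qp').$$

This is the claimed formula with $c_-=c-kq$.

On the right, use the standard pair $(vu,\,(vu)^jv)$. Its elements are simultaneously conjugate to $(W,U^{-1}W^{j+1})$. The same count gives $c_+=c+k'q$.

Both formulas extend to irrational frequencies by continuity. They do not depend on $E'$, so $E'\notin\Sigma_\alpha$.

If $E\in K_c(r)$, then (7) gives $k=k'=0$.

Suppose instead that $\ell<\ell_0$. The entries $U_{11}$ and $U_{22}$ have signs $(-1)^k$ and $(-1)^{k'}$, so (5) shows that $k+k'$ is odd. Throughout the gap $U_{21}\ne0$, and hence $U(0)\notin\mathbb Z$. If $c>0$, then $U(0)\in(0,1)$ on the core by (7), and therefore on the whole gap by continuity. It follows that $U^{-1}(0)\in(-1,0)$. Thus $(k,k')$ is $(1,0)$ or $(0,-1)$, which gives $\{c_-,c_+\}=\{c,c-q\}$. For $c<0$ the signs of $k$ and $k'$ are reversed. ∎

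### Part 2

Since $p|u|\equiv1\pmod q$, we have $\omega_{r,(j+1)/q}(n)=\omega_{r,j/q}(n+|u|)$. So a window that reads $uv=w01$ at phase $j/q$ reads $vu=w10$ at phase $(j+1)/q$.

During the flip, the transfer matrix across the last two sites of the window is

$$\frac1{\eta_t}\begin{pmatrix}E^2-\lambda E-1&E-\lambda(1-t)\\ \lambda t-E&-1\end{pmatrix}.$$

Apart from the prefactor, this is affine in $t$. The monodromy over the window is therefore

$$\pm\eta_t^{-1}\big((1-t)VU+t\,UV\big), \tag{8}$$

with a fixed sign. Its trace has modulus $2\cosh(qL_r(E))/\eta_t$. Since $\max_t\eta_t=\cosh\ell_0$, it is hyperbolic for all $t$ exactly when $E\in K_c(r)$.

We use the bulk–edge correspondence ([15]; [16, Theorem 6.4]). For a loop of periodic Jacobi matrices with a common gap at $E$, the Chern number equals the signed number of crossings of $E$ by half-line Dirichlet eigenvalues. Equivalently, it is the winding number in $\mathbb{RP}^1=\mathbb R/\mathbb Z$ of the direction of the solution decaying at $-\infty$. We orient the torus so that the sign in this identity is $+$. Our loop is smooth after reparametrisation.

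Let $E\in K_c(r)$. Let $\xi_n(\theta)\in\mathbb R$ lift that direction at site $n$, continuously in $\theta$ and compatibly with the lifted transfer matrices. It is the attracting direction of the monodromy starting at $n$, and $\xi_{n+q}=\xi_n+mq+cp$.

By (7) we can choose coordinates in which $VU=g_\ell$ and $U=R_\phi g_s$, with $|\phi|<\frac12$. Then $UV=R_\phi g_\ell R_{-\phi}$. The convex combination in (8) is positive definite, and its top eigenvector has direction

$$\frac1{2\pi}\arg\big(1-t+te^{2\pi i\phi}\big).$$

This moves continuously from $0$ to $\phi=U(0)$. Restoring the central factors in $U$ gives

$$\xi_n\big(\tfrac{j+1}q\big)=\xi_{n+|u|}\big(\tfrac jq\big)-m|u|-c|u|_1$$

at the first site $n$ of the window. Both sides obey the same recursion in $n$, so the identity holds at every site. Applying it $q$ times gives

$$\xi_n(1)-\xi_n(0)=|u|(mq+cp)-q(m|u|+c|u|_1)=c .$$

So the Chern number is $c$. ∎

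## 6. Irrational frequencies

Fix an irrational $\alpha$. Let $(u_j,v_j)$ be the successive standard pairs whose slopes enclose $\alpha$. Let $r_j$ be the slope of $u_jv_j$, and let $U_j,V_j,W_j$ be the corresponding elements of a given pair. Both $|u_j|$ and $|v_j|$ tend to infinity.

Continuity of $N$ and upper semicontinuity of $L$ give

$$h_c(\alpha)\ge\limsup_j h_c(r_j). \tag{9}$$

### 6.1 Proof of (1)

The convergents $p_k/q_k$ and $p_{k+1}/q_{k+1}$ are, in some order, the slopes of one of these standard pairs, say $(u,v)$. Define a pair $(A,B)$ by taking $U$ and $V$ to be the lifts with fixed points of

$$\begin{pmatrix}1&0\\ \sqrt\lambda&1\end{pmatrix},\qquad\begin{pmatrix}1&\sqrt\lambda\\0&1\end{pmatrix}.$$

Then $\kappa=\lambda^2$ and $U\ge\mathrm{id}\ge V$.

Since $\operatorname{tr}(UV^{-1})=2-\lambda$, continuity in $\lambda$ shows that $\tau(UV^{-1})$ equals $\pi^{-1}\arccos(1-\lambda/2)$ for $\lambda\le4$, and $1$ for $\lambda\ge4$. In both cases it is at least $\vartheta=\min(1,\sqrt\lambda/\pi)$. By (3), $\tau(D)\ge q_k\vartheta>|c|$. Hence $e_c(D)>0$.

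For large $j$, the word $u_jv_j$ is a standard word in the blocks $u,v$. Let $\nu_j$ count the rarer block. A cyclic shift of this word contains $(uv)^{\nu_j}$ as a subsequence of blocks. Both matrices dominate $I$ entrywise, so $\operatorname{tr}W_j\ge\operatorname{tr}\big((VU)^{\nu_j}\big)$. Therefore

$$\ell(W_j)\ge\nu_j\gamma,\qquad \gamma=\operatorname{arcosh}(1+\lambda/2)>\ell_0 .$$

Both $U$ and $V$ map $[0,\frac12]$ into itself. Since $W_j$ has positive entries, this interval contains an attracting fixed point of $W_j$ and lies in its basin. So the pair is centred at $r_j$.

Lemma 3 gives $h_c(r_j)\ge\gamma\nu_j/|u_jv_j|$. Finally,

$$\frac{\nu_j}{|u_jv_j|}\to|q_{k+1}\alpha-p_{k+1}|>\frac1{2q_{k+2}},$$

and (9) proves (1). In particular, every $h_c(\alpha)$ is positive. ∎

### 6.2 Convergence of the cores

The next lemma recovers the conservation of the index proved in [1].

**Lemma 4.** If $E\in G_c(\alpha)$, then $E\in K_c(r_j)$ for all large $j$. For those $j$, the pair $S_c(E)$ has $\tau(U_j)=\tau(V_j)=0$.

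*Proof.* We have $L_r(E)\to L_\alpha(E)>0$ as $r\to\alpha$, and $0<N_\alpha(E)<1$. So for large $j$, the energy $E$ lies in some core $K_{c_j}(r_j)$, and $U_j,V_j$ are hyperbolic.

Consider the pair $S_{c_j}(E)$ at frequency $r_j$. In the model coordinates of (7), $U_j$ and $V_j^{-1}$ have positive trace, so their translation numbers are even. They move $0$ by less than $\frac12$, so these numbers have modulus less than $\frac32$. Hence both vanish.

Put $m_j=-\lfloor c_jr_j\rfloor$. We have shown that $N_s(E)=m_j+c_js$ when $s$ is the slope of $u_j$, $v_j$ or $u_jv_j$. Consecutive triples of slopes share two members, so $(m_j,c_j)$ is eventually constant. Letting $j\to\infty$ and using the irrationality of $\alpha$ gives $c_j=c$. ∎

Together with (9), this shows $h_c(r_j)\to h_c(\alpha)$. The upper bound of §4 therefore holds for irrational $\alpha$ too.

### 6.3 Proof of Theorem A for irrational $\alpha$

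Let $c'\prec c$. Choose $E\in G_c(\alpha)$ with $L_\alpha(E)=h_c(\alpha)$. Let $x_j,y_j,z_j$ be the traces of $U_j,V_j,W_j$ for the pair $\hat S_c(E)$. By Lemma 4 they are eventually positive, and they tend to infinity.

For $x\ge y>2$, the polynomial $Z^2-xyZ+x^2+y^2-4-\lambda^2$ takes the value

$$(y-2)(y+2-x^2)-\lambda^2<0$$

at $Z=x$. So $\max(x,y)$ lies strictly between the two roots in (2). Since the traces are unbounded, $z_j$ is the larger root for arbitrarily large $j$.

Once this happens, it continues to hold. Indeed, at step $j+1$ the other root is $x_j$ or $y_j$. Both are less than $z_j=\max(x_{j+1},y_{j+1})$, so the other root is the smaller one.

Thus there is $j_0$ such that, for all $j\ge j_0$, the pair is centred at $r_j$, the traces exceed $\sqrt{4+\lambda^2}$, and $z_j=F(x_j,y_j)$, where

$$F(x,y)=\frac{xy}2\left(1+\sqrt{1-\frac4{x^2}-\frac4{y^2}+\frac{4(4+\lambda^2)}{x^2y^2}}\right).$$

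For $x,y\ge\sqrt{4+\lambda^2}$ the radicand is nondecreasing in each variable. Hence

$$F(sx,s'y)\ge ss'F(x,y)\qquad(s,s'\ge1). \tag{10}$$

Deform the pair continuously in $\varepsilon\ge0$ so that the three traces at step $j_0$ become

$$x=e^{\varepsilon|u_{j_0}|}x_{j_0},\qquad y=e^{\varepsilon|v_{j_0}|}y_{j_0},\qquad z=F(x,y).$$

To do this, keep $U_{j_0}$ diagonal. The traces then determine the diagonal entries of $V_{j_0}$. Keep its nonzero upper right entry fixed, and solve for the last entry from the determinant.

The deformation keeps $\kappa=\lambda^2$, and the later traces are still given by $F$. By (10) and induction,

$$z_j(\varepsilon)\ge e^{\varepsilon|u_jv_j|}z_j(0),\qquad\text{so}\qquad \ell(W_j)\ge|u_jv_j|\,\big(L_{r_j}(E)+\varepsilon\big).$$

By (P), the deformed pair is centred at every $r_j$ with $j\ge j_0$.

At $\varepsilon=0$, Lemma 1(b) gives $e_{c'}(D)>0$. Fix $\varepsilon>0$ for which this still holds; the choice does not involve $j$. Lemma 3 gives $h_{c'}(r_j)\ge L_{r_j}(E)+\varepsilon$. By (9), $h_{c'}(\alpha)\ge h_c(\alpha)+\varepsilon$. ∎

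### 6.4 The rest of Theorem C

*Upper bound on widths.* For any frequency and any $s>0$ we have $\|e^{sn}He^{-sn}-H\|\le2\sinh s$. By the Combes–Thomas argument, the Green function decays at rate at least $s$ whenever $2\sinh s<\operatorname{dist}(E,\Sigma_\alpha)$. Thus $\operatorname{dist}(E,\Sigma_\alpha)\le2\sinh L_\alpha(E)$. At the midpoint of the gap this gives $|G_c|\le4\sinh h_c$.

*Heights for bounded type.* Suppose the partial quotients are at most $M$. Take the least $k$ with $q_k\vartheta>|c|$. Then $k\ge1$, and

$$q_{k+2}\le(M+1)^3q_{k-1}\le(M+1)^3|c|/\vartheta .$$

So (1) gives $h_c\ge\gamma\vartheta/(2(M+1)^3|c|)$. The ratio $\gamma\vartheta/\log(1+\lambda)$ is positive and continuous, with limits $1/\pi$ at $0$ and $1$ at $\infty$. It is therefore bounded below, and $h_c\asymp\log(1+\lambda)/|c|$.

*Lower bound on widths.* For such $\alpha$, Damanik and Lenz [17, Theorem 3] prove that there are $C\ge1$ and $\mu>0$ with the following property. For every $E\in\Sigma_\alpha$, all transfer matrices over at most $n$ sites have norm at most $\Gamma=Cn^\mu$.

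Expanding a product of length $n$ at energy $E+\delta$ in powers of $\delta$ bounds its norm by $\Gamma(1+\Gamma|\delta|)^n$. Taking $E$ to be an endpoint of $G_c$ gives

$$h_c\le n^{-1}\log\Gamma+\Gamma|G_c| .$$

Choose $n=\lceil h_c^{-2}\rceil$. For large $|c|$ the first term is at most $h_c/2$, so $|G_c|\ge C'h_c^{2\mu+1}$ with $C'>0$. The finitely many remaining gaps are open. This gives the polynomial lower bound. ∎

## 7. Proof of Theorem D

The proof rests on the following statement, which involves no operator.

**Proposition 5.** Let $\alpha$ be irrational, and let $E\mapsto(A(E),B(E))\in\mathcal G^2$ be continuous. Suppose that

$$\rho(E)=\lim_j\frac{\tau(W_j(E))}{|u_jv_j|}$$

exists, that $\rho(E_0)\in\mathbb Z+\alpha\mathbb Z$, and that $\rho-\rho(E_0)$ takes both signs in every neighbourhood of $E_0$. Then the matrices of $A(E_0)$ and $B(E_0)$ commute.

*Proof.* Multiplying $A$ and $B$ by powers of $\zeta$, we may assume $\rho(E_0)=0$. Suppose the matrices do not commute at $E_0$. Then neither do those of $U_j$ and $V_j$, for any $j$.

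Suppose that at $E_0$ some point has $U_j(\xi)>\xi$ and $V_j(\xi)>\xi$. These inequalities persist for nearby $E$. Every later $W_i$ is a product of $U_j$ and $V_j$, so $\rho\ge0$ near $E_0$, a contradiction. The case where both maps move $\xi$ backwards is symmetric. Hence, at $E_0$,

$$(U_j(\xi)-\xi)(V_j(\xi)-\xi)\le0\qquad\text{for all }\xi\text{ and }j. \tag{11}$$

If $U_j-\mathrm{id}$ changed sign, it would do so at two points modulo $1$. By (11), $V_j$ would fix both points, and the matrices would commute. So $U_j-\mathrm{id}$ does not change sign, and likewise $V_j-\mathrm{id}$. Their zero sets are discrete, so by (11) either $U_j\ge\mathrm{id}\ge V_j$ or $U_j\le\mathrm{id}\le V_j$.

Now (3), or its reflection, gives

$$|\tau(U_j)|,\ |\tau(V_j)|\ \le\ |\tau(U_jV_j^{-1})|\ \le\ \frac{|\tau(D)|}{\min(|u_j|,|v_j|)}\ \longrightarrow\ 0 .$$

If $X-\mathrm{id}$ does not change sign and $|\tau(X)|<1$, then $X$ is not hyperbolic and $\operatorname{tr}X=2\cos\pi\tau(X)$. So the traces of $U_j$, $V_j$ and $U_jV_j^{-1}$ all tend to $2$. By (2), $\kappa=0$.

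Therefore $A$ and $B$ have a common eigenvector. If it is not real, its complex conjugate is a second common eigenvector, and the matrices commute.

If it is real, then $A(\xi)=\xi+k_0$ and $B(\xi)=\xi+k_1$ for some $\xi$ and integers $k_0,k_1$. The equality $0=\rho(E_0)=(1-\alpha)k_0+\alpha k_1$ forces $k_0=k_1=0$. The argument above, applied to the first standard pair $(0,1)$, shows that $A-\mathrm{id}$ and $B-\mathrm{id}$ do not change sign. So $A$ and $B$ are parabolic with a common fixed point, and they commute. Both cases contradict our assumption. ∎

To prove Theorem D, let $A(E)$ and $B(E)$ be the lifted transfer matrices of the two blocks. The IDS $N$ of $J$ is continuous and nondecreasing, and it is the limit of the IDS of the periodic approximants. Oscillation theory therefore gives $\rho=\bar nN$.

The set $N^{-1}(y)$ is either the closure of an open gap or a single point $E_0$. In the second case $N-y$ changes sign at $E_0$, and Proposition 5 shows that the block matrices commute there.

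For single-site blocks, the transfer matrices are scalar multiples of

$$X_i=\begin{pmatrix}b^{(i)}-E&-1\\ (a^{(i)})^2&0\end{pmatrix},\qquad i=0,1.$$

If they commute, then $X_1=sX_0+s'I$ for some scalars $s,s'$. Comparing second columns gives $s=1$ and $s'=0$, so the two sites have the same coefficients. Hence different coefficients leave every gap open. ∎
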